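\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{Thm_main}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\RS}{\mathrm{R}}
\newcommand{\sW}{\overline{W}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[A short proof of Kostant convexity]{A short proof of Kostant convexity for non-discrete affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

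\begin{abstract}
Kostant's convexity theorem has a counterpart for thick affine $\Lambda$-buildings, due to Hitzelberger: a retraction centered at infinity maps the set of points at vector distance $x$ from the origin onto the convex hull of the Weyl group orbit of $x$. We give a short proof in the same generality. Both inclusions come from combining the sundial configuration with an elementary intermediate value lemma. Residues, metric segments and finite covering properties are not needed. The only result on affine buildings that we quote is Bennett's construction of the spherical building at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be a point in a maximal flat through the base point of a symmetric space $G/K$ of non-compact type. Kostant \cite{Kostant} showed that the Iwasawa projection maps the orbit $K.x$ onto the convex hull of the Weyl group orbit $\sW.x$. In an affine building both the orbit and the projection can be described by retractions, so the statement makes sense without a group. Hitzelberger proved it for simplicial buildings in \cite{Hit10}, using a character formula, and Parkinson and Ram \cite{PR} gave a combinatorial proof. The non-discrete case is the main theorem of \cite{Hit09}. Our aim is to give a simpler proof of that theorem.

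\subsection*{Generalized affine buildings}
As in \cite{Hit09} we work with Bennett's affine $\Lambda$-buildings \cite{Ben94}, whose apartments are copies of $\Lambda^n$ for a totally ordered abelian group $\Lambda$. The group $\Lambda$ need not be Archimedean and the root system need not be crystallographic. Intervals in $\Lambda$ are in general neither compact nor connected, and elements of $\Lambda$ cannot be divided by one another. This rules out the usual arguments with straight line segments.

\subsection*{Convexity}
Let $X$ be a generalized affine building which is thick with respect to the full affine Weyl group, and let $A$ be an apartment with origin $0$. Choose a Weyl chamber $C\subset A$ based at $0$. Let $\rho$ be the retraction onto $A$ centered at the chamber at infinity $\partial C$, and let $r$ be the one centered at the germ of $-C$ at $0$. The following is \cite[Theorem 8.12]{Hit09}.

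\begin{MainThm}
Every $x\in A$ satisfies
$$\rho(r^{-1}(\sW.x))=\conv(\sW.x).$$
\end{MainThm}

To save signs we take the basis of the root system for which $C$ is dominant. The chamber called $\mathcal{C}_f$ in \cite{Hit09} is thus our $-C$.

\subsection*{Outline of proof}
In place of subdividing a segment we write $x\in C$ as a sum of elements of $C$. Lemma \ref{Lem_ivt} is an intermediate value property for such sums, and it is used once for each inclusion.

First it shows that every $y\in\conv(\sW.x)$ has a decomposition
$$x=x_1+\dots+x_m,\qquad y=w_1x_1+\dots+w_mx_m,$$
where $x_i\in C$ and the $w_i$ increase in the weak order of $\sW$. We read this as a list of instructions for moving a Weyl chamber through $X$. Sliding the chamber into itself by $x_i$ moves the $\rho$-image of its base point by $w_ix_i$. Turning it about a panel, which is where thickness enters, takes us one step up in the weak order. The final base point is a preimage of $y$.

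For the other inclusion we use induction on the gallery distance from $\partial C$ to the boundary of an apartment. The sundial configuration cuts the apartment into two halves which lie in apartments closer to $\partial C$. We split $x$ at the cut and add two inequalities.

The proof in \cite{Hit09} is the only earlier one we know for general $\Lambda$. It first shows that residues are spherical buildings, that Weyl chambers with opposite germs lie in an apartment, that segments lie in apartments, and that two finite covering properties hold. It then analyzes galleries in residues in four cases, and adapts the algorithm of \cite{PR} along a reduced word for the longest element of $\sW$. None of these steps occurs below.

Several of our ingredients are known. The sundial configuration appears in \cite[4.16]{Hit09}, where it is attributed to Kramer. Versions of it and of the other lemmas of Section \ref{Sec_structure} are in \cite{Ben09, BSS}; we include proofs. Lifting a folded path by repeated branching is the method of \cite{Hit10, Hit09, KM, PR}. Cutting a path into pieces on which a retraction is isometric goes back to \cite{BT} and is done for $\Lambda$-metrics in \cite{Ben09, BSS}. We apply it to the dominance order, which is also used to compare vector distances in $\R$-buildings, see for instance \cite{Cornut}. Finally, for $\Lambda=\R$ and regular $x$ the decomposition above can be read off from the pulling triangulation of the permutahedron with respect to the weak order \cite{Reading, BCHT}, with each $x_i$ a real multiple of $x$. Lemma~\ref{Lem_chain} is a form of pulling which needs no division in $\Lambda$.

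\subsection*{Organization of the paper}
Section \ref{Sec_model} contains the two lemmas on the model space. Buildings are defined in Section \ref{Sec_def}, the necessary apartments are constructed in Section \ref{Sec_structure}, and the retractions are introduced in Section \ref{Sec_retractions}. We prove the theorem in Section \ref{Sec_main} and close with two remarks in Section \ref{Sec_loose}.

\section{The model space}\label{Sec_model}

\subsection{Definition and basic properties}
Let $\RS$ be a finite root system with basis $B$ and Weyl group $\sW$. Let $F\subset\R$ be a field containing all $\lb\alpha,\beta^\vee\rb$ with $\alpha,\beta\in\RS$, and let $\Lambda\neq0$ be a totally ordered $F$-vector space. The \emph{model space} is $\MS=\Span_F(\RS)\otimes_F\Lambda$, and $W=\sW\ltimes\MS$ is the \emph{full affine Weyl group}. Each $x\in\MS$ has two expansions with coefficients in $\Lambda$,
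$$x=\sum_{\beta\in B}[x]_\beta\,\beta=\sum_{\beta\in B}\lb x,\beta^\vee\rb\,\omega_\beta,$$
where the $\omega_\beta$ are the fundamental weights. We write $y\leq x$ if $[y]_\beta\leq[x]_\beta$ for all $\beta\in B$.

For $\alpha\in\RS$ and $k\in\Lambda$ the equation $\lb x,\alpha^\vee\rb=k$ defines the \emph{wall} $H_{\alpha,k}$. Replacing $=$ by $\geq$ and $\leq$ gives the \emph{half-apartments} $H^+_{\alpha,k}$ and $H^-_{\alpha,k}$. We omit $k$ if it is zero. Put $C=\bigcap_{\beta\in B}H^+_\beta$. The images of $C$ under $W$ are the \emph{Weyl chambers}, and their faces are the \emph{Weyl simplices}. For $w\in\sW$ we have
\begin{equation}\label{Eq_side}
H^+_{\alpha,k}\text{ contains a translate of }wC\iff wC\subset H^+_\alpha\iff w^{-1}\alpha\text{ is positive}.
\end{equation}
Every $\sW$-orbit meets $C$, since a point which is maximal in its orbit with respect to $\leq$ lies in $C$. As $\omega_\beta-w\omega_\beta$ is a non-negative combination of simple roots, we also have
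\begin{equation}\label{Eq_dominant}
wx\leq x\quad\text{for all }x\in C\text{ and }w\in\sW.
\end{equation}

Let $\ell$ be the length function of $\sW$, and for $J\subset B$ let $\sW_J$ be generated by the reflections $s_\beta$ with $\beta\in J$. This group changes only the coordinates $[x]_\beta$ with $\beta\in J$. We recall three facts from \cite[Chapter 1]{Hum}. For $\alpha\in B$ one has $\ell(ws_\alpha)>\ell(w)$ if and only if $w\alpha$ is positive. Some element of $\sW_J$ maps $J$ onto $-J$. If $w$ is the shortest element of $w\sW_J$, then $\ell(wv)=\ell(w)+\ell(v)$ for all $v\in\sW_J$. The \emph{weak order} is given by $w\preceq w'$ if $\ell(w')=\ell(w)+\ell(w^{-1}w')$.

A function $\MS\to\Lambda$ is \emph{affine} if it has the form $u\mapsto k+\sum_\beta m_\beta[u]_\beta$ with $k\in\Lambda$ and $m_\beta\in F$.

\begin{lemma}\label{Lem_ivt}
Let $\phi$ be the minimum of finitely many affine functions $\phi_i$, and let $x\in C$ satisfy $\phi(0)\geq0\geq\phi(x)$. Then $x=u+x'$ with $u,x'\in C$ and $\phi(u)=0$.
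\end{lemma}
\begin{proof}
We may assume $\phi(0)>0$. Pass from $0$ to $x$ by adding the summands $\lb x,\beta^\vee\rb\omega_\beta$ one at a time. Some step, say from $a$ to $a+l\omega$, has $\phi(a)>0\geq\phi(a+l\omega)$. Write $\phi_i(a+t\omega)=\phi_i(a)-m_it$ with $m_i\in F$. Then $0<\phi_i(a)\leq m_il$ for at least one $i$. Hence $t=\min\{m_i^{-1}\phi_i(a): m_i>0\}$ exists and satisfies $0<t\leq l$. Take $u=a+t\omega$.
\end{proof}

\subsection{Convexity}
The functions $y\mapsto[wy]_\beta$, for $w\in\sW$ and $\beta\in B$, are the fundamental co-weights of the various bases of $\RS$. As in \cite[Definition 8.1]{Hit09}, the sets $\{y:[wy]_\beta\leq k\}$ are called \emph{dual half-apartments}, and $\conv(Y)$ is the intersection of those which contain $Y$. By \eqref{Eq_dominant},
\begin{equation}\label{Eq_conv}
\conv(\sW.x)=\{y\in\MS: wy\leq x\text{ for all }w\in\sW\}\quad\text{for }x\in C.
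\end{equation}

\begin{lemma}\label{Lem_chain}
Let $x\in C$ and $y\in\conv(\sW.x)$. There are $x_1,\dots,x_m\in C$ and a chain $1=w_1\preceq\dots\preceq w_m$ in $\sW$ such that $x=\sum x_i$ and $y=\sum w_ix_i$.
\end{lemma}
\begin{proof}
For $J\subset B$ let $P_J(x)$ be the set of all $y$ with
$$[y]_\beta=[x]_\beta\ \text{ for }\beta\notin J,\qquad [wy]_\beta\leq[x]_\beta\ \text{ for }\beta\in J\text{ and }w\in\sW_J.$$
Thus $P_\emptyset(x)=\{x\}$ and $P_B(x)=\conv(\sW.x)$. We show by induction on $|J|$ that the assertion holds for all $x\in C$ and $y\in P_J(x)$, with a chain in $\sW_J$. This is clear for $J=\emptyset$. Otherwise put
$$\phi(u)=\min_{w\in\sW_J,\ \beta\in J}\big[(x-u)-w^{-1}(y-u)\big]_\beta.$$
Then $\phi(0)\geq0$. Moreover $\phi(x)=\min[w^{-1}(x-y)]_\beta\leq0$, because $x-y$ is a combination of the roots in $J$ and some element of $\sW_J$ maps $J$ onto $-J$. By Lemma \ref{Lem_ivt} we can write $x=x_1+x'$ with $x_1,x'\in C$ and $\phi(x_1)=0$.

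Let the minimum $\phi(x_1)$ be attained at $(w,\beta)$, and put $I=J\setminus\{\beta\}$. Since $\sW_I$ does not change the $\beta$-coordinate, we may take $w$ shortest in $w\sW_I$. The point $y'=w^{-1}(y-x_1)$ has the same coordinates as $x'$ outside $J$, and also at $\beta$. As $\phi(x_1)\geq0$, it lies in $P_I(x')$. By induction $x'=\sum_{i\geq2}x_i$ and $y'=\sum_{i\geq2}v_ix_i$, with $x_i\in C$ and $v_2\preceq\dots\preceq v_m$ in $\sW_I$. Then $y=x_1+\sum_{i\geq2}wv_ix_i$, and $1\preceq wv_2\preceq\dots\preceq wv_m$ because $\ell(wv_i)=\ell(w)+\ell(v_i)$.
\end{proof}

\section{The definition of generalized affine buildings}\label{Sec_def}

Let $X$ be a set and $\App$ a set of injections $\MS\to X$, the \emph{charts}. Their images are the \emph{apartments}. Walls, half-apartments and Weyl simplices are carried over to $X$ by the charts.

\begin{definition}
The pair $(X,\App)$ is a \emph{generalized affine building} if it has the following properties.
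\begin{enumerate}
\item[(A1)] If $f\in\App$ and $\tau\in W$, then $f\tau\in\App$.
\item[(A2)] If $f,g\in\App$ and $Z=f^{-1}(g(\MS))$ is not empty, then $Z$ is a finite intersection of half-apartments, and $f=g\tau$ on $Z$ for some $\tau\in W$.
\item[(A3)] Any two points lie in a common apartment.
\item[(A4)] Any two Weyl chambers have sub-Weyl chambers lying in a common apartment.
\item[(A5)] For each point $p$ of an apartment $A$, some distance non-increasing retraction $X\to A$ has fiber $\{p\}$ over $p$.
\item[(A6)] Three apartments which meet pairwise in half-apartments have a common point.
\end{enumerate}
Here the distance from $f(u)$ to $f(v)$ is the sum of $|\lb u-v,\alpha^\vee\rb|$ over the positive roots $\alpha$. The building is \emph{thick} if for each wall $M$ of $X$ there are apartments $A_1,A_2$ containing $M$ such that $A_1\cap A_2$ is a half-apartment of $A_1$ bounded by $M$.
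\end{definition}

These are Definitions 3.1 and 3.2 of \cite{Hit09} for the full affine Weyl group. We will often use the following consequence of (A1) and (A2): given a chart $f$ and an apartment $A'$, some chart of $A'$ agrees with $f$ on $f^{-1}(A')$.

\section{Local and global structure}\label{Sec_structure}

From now on $X$ is a generalized affine building. Weyl simplices are \emph{parallel} if they are at bounded distance from each other, and $\partial S$ denotes the parallel class of $S$.

\begin{thm}[Bennett {\cite[Section 3, in particular Theorem 3.7]{Ben94}}; see also \cite{BSS}]
Two Weyl chambers are parallel if and only if they have a common sub-Weyl chamber. The parallel classes of Weyl simplices form a spherical building $\partial X$ of type $\sW$, whose apartments are the boundaries $\partial A$ of the apartments $A$ of $X$.
\end{thm}

We call the half-apartments of $\partial X$ \emph{hemispheres}. They are the subcomplexes $\partial f(H_\alpha^+)$. Like every spherical building, $\partial X$ has the following two properties \cite[Chapters 3 and 4]{AB}.
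\begin{enumerate}
\item[(S1)] A hemisphere and a chamber with a panel in its bounding wall lie in a common apartment.
\item[(S2)] If two apartments share a chamber, then their intersection is an intersection of hemispheres of either one.
\end{enumerate}

\begin{lemma}\label{Lem_rigid}
Charts $f,g$ with $f(0)=g(0)$ and $\partial f(C)=\partial g(C)$ agree on $C$.
\end{lemma}
\begin{proof}
Take $Z$ and $\tau$ as in (A2), and $a$ with $f(a+C)\subset g(C)$. A half-apartment containing $0$ and $a+C$ contains $C$ by \eqref{Eq_side}, so $C\subset Z$. As $\tau$ fixes $0$ and maps $a+C$ into $C$, it is the identity.
\end{proof}

\begin{lemma}[The sundial configuration]\label{Lem_sundial}
Let $g$ be a chart and $\alpha\in\RS$. Let $d$ be a chamber of $\partial X$ outside $\partial g(\MS)$ with a panel in $\partial g(H_\alpha)$. Then there are $k\in\Lambda$ and charts $g_+,g_-$ such that $g_\pm=g$ on $H^\pm_{\alpha,k}$ and $d\in\partial g_\pm(\MS)$.
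\end{lemma}
\begin{proof}
Suppose that the boundaries of distinct apartments $f(\MS)$ and $A'$ share a hemisphere $\partial f(H^+_\gamma)$. Then $f^{-1}(A')$ contains a translate of every $wC\subset H_\gamma^+$. By \eqref{Eq_side} each half-apartment containing $f^{-1}(A')$ is a translate of $H^+_\gamma$, and by (A2) so is $f^{-1}(A')$ itself.

By (S1) there are apartments $A_\pm$ whose boundaries contain $d$ and $\partial g(H^\pm_\alpha)$. Only one hemisphere of $\partial A_+$ contains both $d$ and the wall $\partial g(H_\alpha)$, and by (S2) it lies in $\partial A_-$. Hence the three distinct apartments $g(\MS)$, $A_+$ and $A_-$ meet pairwise in half-apartments, with $g^{-1}(A_+)=H^+_{\alpha,k}$ and $g^{-1}(A_-)=H^-_{\alpha,l}$ for some $k,l$. Axiom (A6) gives $k\leq l$. Let $g_\pm$ be a chart of $A_\pm$ agreeing with $g$ on $g^{-1}(A_\pm)$.
\end{proof}

\begin{corollary}\label{Cor_descent}
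Let $f$ be a chart and $c$ a chamber of $\partial X$ outside $\partial f(\MS)$. There are a wall $H_{\alpha,k}$ and charts $f_\pm$, equal to $f$ on $H^\pm_{\alpha,k}$, such that both $\partial f_\pm(\MS)$ have smaller gallery distance to $c$ than $\partial f(\MS)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{Lem_sundial} to the second chamber of a shortest gallery from $\partial f(\MS)$ to $c$.
\end{proof}

For the rest of this section fix $\alpha\in B$ and put $s=s_\alpha$. For charts $e,g$ write $e\sim g$ if $e(t\omega_\alpha)=g(t\omega_\alpha)$ for all sufficiently small $t>0$ in $\Lambda$. This is an equivalence relation.

\begin{lemma}\label{Lem_glue}
Let $e,g$ be charts which agree on $C\cap H_\alpha$, and assume $e\not\sim gs$. Then some chart agrees with $e$ on $C$ and with $g$ on $H^-_\alpha$.
\end{lemma}
\begin{proof}
The chamber $d=\partial e(C)$ has the panel $\pi=\partial g(C\cap H_\alpha)$. By Lemma \ref{Lem_rigid} we have $d\neq\partial g(sC)$, and if $d=\partial g(C)$ then $g$ is the desired chart. Otherwise $d$ lies outside $\partial g(\MS)$, and we take $k$ and $g_\pm$ from Lemma \ref{Lem_sundial}. The chambers of $\partial g_\pm(\MS)$ containing $\pi$ are $\partial g_\pm(C)$ and $\partial g_\pm(sC)$. Since $\partial g_+(C)$ and $\partial g_-(sC)$ lie in $\partial g(\MS)$, we get
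$$d=\partial g_+(sC)=\partial g_-(C).$$
If $k<0$, then $g_+(0)=e(0)$, so $e=g_+s$ on $C$ by Lemma \ref{Lem_rigid}. But then $e(t\omega_\alpha)=gs(t\omega_\alpha)$ for $0<t\leq-k$, contrary to our assumption. So $k\geq0$. Thus $g_-$ agrees with $g$ on $H^-_\alpha$, and by Lemma \ref{Lem_rigid} with $e$ on $C$.
\end{proof}

\begin{corollary}\label{Cor_turn}
Let $X$ be thick and let $f,h$ be charts which agree on $C$. Then there are charts $f',h'$ which agree on $C$ and satisfy $f'=f$ and $h'=hs$ on $H^-_\alpha$.
\end{corollary}
\begin{proof}
Let $A_1,A_2$ be apartments meeting in a half-apartment bounded by $f(H_\alpha)$. Choose a chart $e_1$ of $A_1$ equal to $f$ on $H_\alpha$. Replacing it by $e_1s$ if necessary, we have $A_1\cap A_2=e_1(H^-_\alpha)$. Choose a chart $e_2$ of $A_2$ equal to $e_1$ on $H^-_\alpha$. For $t>0$ the charts $e_1$, $e_2$ and $e_1s$ map $t\omega_\alpha$ into $A_1\setminus A_2$, $A_2\setminus A_1$ and $A_1\cap A_2$, respectively. So they are pairwise inequivalent, and one of them, say $e$, is equivalent to neither $fs$ nor $h$. Apply Lemma \ref{Lem_glue} to the pairs $(e,f)$ and $(e,hs)$.
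\end{proof}

\section{Retractions}\label{Sec_retractions}

Fix an apartment $A$, identify it with $\MS$ by a chart, and put $c=\partial C$. A set \emph{contains the germ} of a Weyl chamber $S$ if it contains a neighborhood in $S$ of the base point of $S$.

\begin{definition}
The retractions $\rho,r:X\to A$ are given by the following rules. If a chart $g$ is the identity on a translate of $C$, then $\rho(g(u))=u$ for all $u\in\MS$. If a chart $g$ is the identity on a neighborhood of $0$ in $-C$, then $r(g(u))=u$ for all $u\in\MS$.
\end{definition}

\begin{prop}\label{Prop_retractions}
The maps $\rho$ and $r$ are well defined on all of $X$, and the following hold.
\begin{enumerate}
\item If $h$ is a chart with $c\in\partial h(\MS)$, then $\rho h\in W$. If $w\in\sW$ is the linear part of $\rho h$, then $c=\partial h(w^{-1}C)$.
\item For $x\in A$ we have $r^{-1}(\sW.x)=\{f(x): f\in\App,\ f(0)=0\}$.
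\end{enumerate}
\end{prop}
\begin{proof}
Only the identity of $W$ fixes a germ pointwise, so both rules are consistent by (A2). A germ in $\MS$ lies on one side of any given wall. Repeated use of Corollary \ref{Cor_descent} therefore shows that any germ lies in an apartment with any prescribed chamber in its boundary. In particular $\rho$ is defined everywhere. By (A3) and (A1) each point of $X$ lies in $f(C)$ for a chart $f$ with $f(0)=0$. An apartment which contains the germ of $-C$ and has $\partial f(C)$ in its boundary contains $f(C)$, by Lemma \ref{Lem_rigid}. So $r$ is defined everywhere.

In (1) we have $h=g\tau$, where $\tau\in W$ and $g$ is the identity on a translate of $C$. Hence $\rho h=\tau$ and $c=\partial h(\tau^{-1}C)=\partial h(w^{-1}C)$.

For (2) let $p\in X$ and write $p=g(r(p))$ with $g$ as in the definition of $r$. Note that $g(0)=0$. If $r(p)=wx$ with $w\in\sW$, then $f=gw$ fixes $0$ and maps $x$ to $p$. Conversely, if $f$ is any such chart, then (A2) gives an element of $W$ which fixes $0$ and maps $x$ to $r(p)$.
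\end{proof}

\section{The main result}\label{Sec_main}

\begin{prop}\label{Prop_preimage}
Let $X$ be thick, $x\in C$ and $y\in\conv(\sW.x)$. Then $y=\rho(p)$ for some $p\in r^{-1}(\sW.x)$.
\end{prop}
\begin{proof}
Say that a triple $(v,a,w)\in C\times\MS\times\sW$ is \emph{realized} by charts $f,h$ if
$$f=h\text{ on }C,\qquad f(-v)=0,\qquad c\in\partial h(\MS),\qquad \rho h(z)=a+wz\text{ for all }z\in\MS.$$
The moving Weyl chamber of the introduction is $f(C)=h(C)$. The chart $f$ records its position relative to $0$, and $h$ its position relative to $c$. The fixed chart of $A$, taken twice, realizes $(0,0,1)$. Suppose that $f,h$ realize $(v,a,w)$.

\emph{Sliding: if $u\in C$, then $(v+u,a+wu,w)$ is realized.} Since $u+C\subset C$, the charts $z\mapsto f(u+z)$ and $z\mapsto h(u+z)$ will do.

\emph{Turning: if $\alpha\in B$ and $\ell(ws_\alpha)>\ell(w)$, then $(v,a,ws_\alpha)$ is realized.} Put $s=s_\alpha$ and take $f',h'$ from Corollary \ref{Cor_turn}. Since $-v\in H^-_\alpha$, we have $f'(-v)=0$. The root $w\alpha$ is positive, so $sw^{-1}C\subset H^-_\alpha$ by \eqref{Eq_side}. With Proposition \ref{Prop_retractions}(1) this gives
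$$\partial h'(sw^{-1}C)=\partial h(w^{-1}C)=c,$$
and hence $\rho h'\in W$. The elements $\rho h'$ and $\rho hs$ of $W$ agree on $H^-_\alpha$, so they are equal.

Now take $x_i$ and $w_i$ from Lemma \ref{Lem_chain}. Starting at $(0,0,1)$, slide by $x_1$, turn along a reduced word for $w_1^{-1}w_2$, slide by $x_2$, and so on. All turns are allowed because $w_i\preceq w_{i+1}$. We arrive at charts $f,h$ realizing $(x,y,w_m)$. The point $p=f(0)=h(0)$ has $\rho(p)=y$. The chart $z\mapsto f(z-x)$ fixes $0$ and maps $x$ to $p$, so $p\in r^{-1}(\sW.x)$ by Proposition \ref{Prop_retractions}(2).
\end{proof}

\begin{prop}\label{Prop_image}
For every chart $f$ and all $a\in\MS$, $x\in C$ and $w\in\sW$ we have
$$w\big(\rho f(a+x)-\rho f(a)\big)\leq x.$$
\end{prop}
\begin{proof}
We use induction on the gallery distance from $\partial f(\MS)$ to $c$. If it is zero, then $\rho f\in W$ and the claim is \eqref{Eq_dominant}. Otherwise take $H_{\alpha,k}$ and $f_\pm$ from Corollary \ref{Cor_descent}. By induction the claim holds for $f_\pm$. Hence it holds for $f$ whenever $a$ and $a+x$ both lie in $H^+_{\alpha,k}$ or both lie in $H^-_{\alpha,k}$.

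In the remaining case apply Lemma \ref{Lem_ivt} to $\phi(u)=\pm(\lb a+u,\alpha^\vee\rb-k)$, with the sign for which $\phi(0)>0$. We get $x=u+x'$ with $u,x'\in C$ and $a+u\in H_{\alpha,k}$. So the claim holds with $(a,u)$ and with $(a+u,x')$ in place of $(a,x)$. Add these two inequalities.
\end{proof}

\begin{thm}\label{Thm_main}
Let $X$ be a thick generalized affine building, and let $A$, $\rho$ and $r$ be as in Section \ref{Sec_retractions}. Every $x\in A$ satisfies
$$\rho(r^{-1}(\sW.x))=\conv(\sW.x).$$
\end{thm}
\begin{proof}
Both sides depend only on the orbit of $x$, so let $x\in C$. Proposition \ref{Prop_preimage} gives the inclusion $\supset$. A point of $r^{-1}(\sW.x)$ has the form $f(x)$ with $f(0)=0$. Proposition \ref{Prop_image} with $a=0$ shows that $w\rho f(x)\leq x$ for all $w\in\sW$, so $\rho f(x)\in\conv(\sW.x)$ by \eqref{Eq_conv}.
\end{proof}

\section{Loose ends}\label{Sec_loose}

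The application to groups in \cite[Section 9]{Hit09} is a translation of Theorem \ref{Thm_main}. Let a group $G$ act on $X$, and let $K$ be the stabilizer of $0$. Assume that the sets $r^{-1}(\sW.x)$ are the orbits of $K$ and that the fibers of $\rho$ are the orbits of a subgroup $U$. For $t,t'\in G$ with $t.0,\,t'.0\in A$ the theorem then reads
$$Ut'K\cap KtK\neq\emptyset\iff t'.0\in\conv(\sW.(t.0)).$$

Conjecture 10.1 of \cite{Hit09} concerns buildings which branch only along the walls belonging to a proper group of translations. Our argument does not settle it. Proposition \ref{Prop_image} makes no use of thickness, but the turning points supplied by Lemma \ref{Lem_chain} need not lie on walls along which such a building branches.

\end{document}
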